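\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rk}{\mathrm k}
\newcommand{\n}{\mathfrak n}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}

\begin{document}

\title{Howe duality for non-reductive dual pairs}
\author{Claude}
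\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Howe's double commutant theorem for the oscillator
representation from semisimple algebras with involution to all
algebras with involution which have a cyclic vector. The ground field
is any local field of characteristic zero. We also show that the pairs
$(\GL_n(R),\GL_m(R))$ satisfy this duality for all $n$ and $m$ exactly
when $R$ is a Frobenius algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rk$ be a local field of characteristic zero, and let $\psi$ be a
non-trivial unitary character of it. All $\rk$-algebras and their
modules are assumed to be finite dimensional. Let $(W,\la\,,\,\ra)$ be
a symplectic space over $\rk$. The formula
\[
  \la bu,v\ra=\la u,b^*v\ra,\quad u,v\in W,
\]
defines an involution $b\mapsto b^*$ of $\End_\rk(W)$. Take a
$*$-stable subalgebra $B\subset\End_\rk(W)$ containing $1$, write
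$A:=\End_B(W)$ for its commutant, and put
\[
  H:=\oU(B):=\{b\in B\mid b^*b=1\},\qquad G:=\oU(A).
\]
These are commuting subgroups of $\Sp(W)$. Semisimple algebras $B$
give the reductive dual pairs of Howe \cite{Ho79}. Here $B$ is allowed
to have a radical.

Write $\rho$ for the Schr\"odinger representation of $W$. This is the
irreducible continuous family of unitary operators on a Hilbert space
$\CH$ such that
\[
  \rho(u)\rho(v)=\psi(\tfrac12\la u,v\ra)\,\rho(u+v).
\]
The metaplectic cover of $\Sp(W)$ acts on $\CH$ through the unitary
oscillator representation $\omega$. If $\omega(g)$ is the operator of
a lift of $g\in\Sp(W)$, then
\[
  \omega(g)\rho(v)\omega(g)^{-1}=\rho(gv).
\]
For a subgroup $S$ of $\Sp(W)$, let $\CM(S)$ be the von Neumann
algebra generated by $\omega(g)$, $g\in S$. A prime on a von Neumann
algebra stands for its commutant.

Howe duality, in its unitary form, asserts that $\CM(G)'=\CM(H)$ for
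reductive dual pairs. Our main result removes the assumption of
reductivity.

\begin{introtheorem}\label{thmA}
Assume that $W=Bw$ for some $w\in W$. Then
\[
  \CM(G)'=\CM(H).
\]
\end{introtheorem}

It follows that $\omega$ is multiplicity free under the joint action
of the two groups, and that it matches their irreducible
subrepresentations bijectively. In an irreducible reductive dual pair,
one of the two algebras always has a cyclic vector. The hypothesis
also holds in the following situations.

\begin{itemize}
\item[(a)] Let $R$ be a $\rk$-algebra with involution. Let
$\tau:R\to\rk$ be a trace which is invariant under the involution and
such that $(a,b)\mapsto\tau(ab)$ is non-degenerate. Let $V_1$ and
$V_2$ be free $R$-modules of arbitrary ranks, with a unimodular
hermitian form and a unimodular skew-hermitian form, respectively.
Then $W=\Hom_R(V_1,V_2)$ is a symplectic space, and it is cyclic over
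the endomorphism algebra of the module of larger rank. Hence Theorem
\ref{thmA} applies to $(\oU(V_1),\oU(V_2))$. This includes all
orthogonal-symplectic and unitary pairs over $\rk[t]/(t^l)$.

\item[(b)] Let $M$ be a symplectic space with a self-adjoint nilpotent
operator $t$ having $2n$ Jordan blocks, and let $V$ be a quadratic
space. The centralizer of $t$ in $\Sp(M)$ and the group
$\oO(V)(\rk[[t]])$ act on $M\otimes V$. Theorem \ref{thmA} applies to
them when $\dim V\geq 2n$, with $B$ the image of $\End(V)[[t]]$.

\item[(c)] An arbitrary $(B,W)$ satisfies the hypothesis after it is
replaced by $(\mathrm M_r(B),W^r)$, where $r$ is at least the number
of generators of $W$. This does not change $G$.
\end{itemize}

The hypothesis cannot be omitted. The next theorem shows that in a
large family of pairs of type II, it is also necessary.

\begin{introtheorem}\label{thmB}
Let $R$ be a $\rk$-algebra.
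\begin{itemize}
\item[(i)] Let $L$ be a left $R$-module which is generated by fewer
than $m$ elements. Then $\Aut_R(L)$ and $\GL_m(R)$ generate mutual
commutants on $\mathrm L^2(L^m)$ if and only if the right $R$-module
$L^\vee:=\Hom_\rk(L,\rk)$ is generated by $m$ elements.
\item[(ii)] The groups $\GL_n(R)$ and $\GL_m(R)$ generate mutual
commutants on $\mathrm L^2(\mathrm M_{m\times n}(R))$ for all $n$ and
$m$ if and only if $R$ is a Frobenius algebra.
\end{itemize}
\end{introtheorem}

For semisimple $B$ and archimedean $\rk$, Theorem \ref{thmA} is due to
Howe \cite[Theorem 6.1]{Ho89}. For semisimple $B$ and non-archimedean
$\rk$, it is a consequence of smooth Howe duality. We use these known
cases, which are recalled in Lemma \ref{howe}. The pairs in (b) were
introduced by Garland and Zhu \cite{GZ08} in their work on loop
groups. They proved a Siegel--Weil formula for these pairs under
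assumptions which include $\dim V>6n+2$, so Theorem \ref{thmA} gives
the local duality throughout their range. An algebraic Howe duality
for matrix Lie superalgebras over an algebra, acting on polynomials,
is studied in \cite{DKMZ23}. We know of no earlier general double
commutant theorem for non-reductive pairs in the unitary oscillator
representation. Our theorems concern the unitary representation only,
and make no assertion about its smooth quotients.

\section{The moment map of the radical}

Assume from now on that $W$ is a cyclic $B$-module. Let $J$ be the
radical of $B$, which is $*$-stable, and put
\[
  Z:=(JW)^\perp=\{w\in W\mid Jw=0\},\qquad X:=Z\cap JW.
\]
The $B$-module $Z$ is semisimple, and $X$ is the radical of the form
on it. Choose a $B$-stable complement $W_2$ of $X$ in $Z$, and put
$W_1:=W_2^\perp$. Then
\[
  W=W_1\oplus W_2,\qquad X\subset JW=JW_1\subset W_1,
\]
and $X$ is the orthogonal complement of $JW$ in $W_1$. Define two
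cyclic $B$-modules
\[
  P:=W_1/X,\qquad Y:=W_1/JW=W/X^\perp.
\]
They are dual to $JW$ and $X$, respectively. Their sets of generators
are non-empty and Zariski open, and are denoted by $P^\circ$ and
$Y^\circ$. By Nakayama's lemma, a vector generates $W_1$ or $P$ if and
only if its image generates $Y$.

Put $G_i:=\oU(\End_B(W_i))\subset G$ for $i=1,2$, and let $\Gamma$ be
the image of $G_1$ in $\GL(P)$. Write $\n:=\{b\in J\mid b^*=-b\}$.
Since $JX=0$ and $X\perp JW$, there is a well-defined
$\Gamma$-invariant map
\[
  \mu:P\to\n^\vee,\qquad \mu(w+X)(b):=\la bw,w\ra.
\]
All integrals over groups are taken with respect to left Haar
measures. The aim of this section is the following statement.

\begin{prp}\label{push}
Let $f$ be a Schwartz function on $P$ whose support lies over a
compact subset of $Y^\circ$. Then there is a Schwartz function $F$ on
$\n^\vee$ such that
\[
  \int_\Gamma f(\gamma^{-1}p)\,d\gamma=F(\mu(p)),\quad p\in P^\circ.
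\]
\end{prp}

It rests on a description of the fibers of $\mu$.

\begin{lem}\label{fiber}
Two elements of $P^\circ$ with the same image under $\mu$ lie in the
same $\Gamma$-orbit.
\end{lem}

\begin{lem}
Proposition \ref{push} follows from Lemma \ref{fiber}.
\end{lem}

\begin{proof}
The group $\Aut_B(P)$ acts freely on $P^\circ$. By Lemma \ref{fiber},
$\Gamma$ is therefore the algebraic subgroup of all its elements which
preserve $\mu$, and $\Gamma$ acts simply transitively on the non-empty
fibers of $\mu|_{P^\circ}$.

The map $\mu$ is equivariant for the unit group of $B$, which acts on
$\n^\vee$ by $(b.\eta)(j):=\eta(b^*jb)$. Over an algebraic closure of
$\rk$, every generator of $P$ has an open orbit under the unit group,
so the generators form one orbit. Their image is then a single orbit
$\mathbf O$, which is a smooth locally closed subvariety of $\n^\vee$,
and $\mu:P^\circ\to\mathbf O(\rk)$ is a submersion. Thus $P^\circ$ is
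a principal $\Gamma$-bundle over an open subset of $\mathbf O(\rk)$,
and the integral in the proposition is an integral along its fibers.

If $\rk$ is non-archimedean, the result is a locally constant
compactly supported function on $\mathbf O(\rk)$, and it extends to
one on $\n^\vee$. If $\rk$ is archimedean, the support condition makes
$f$ a Schwartz function on the Nash manifold $P^\circ$. Integration
along a Nash submersion against a Nash density preserves Schwartz
functions \cite[Appendix B]{AG09}. Finally, Schwartz functions extend
from closed Nash submanifolds, and extend by zero from open ones
\cite{AG08}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fiber}]
Lift the two elements to generators $v_1,v_2$ of $W_1$. A self-adjoint
operator $b$ satisfies $\la bw,w\ra=0$ for all $w$. Hence
$\la jv_1,v_1\ra=\la jv_2,v_2\ra$ for all $j\in J$, and so
\begin{equation}\label{gram}
  \la jv_1,bv_1\ra=\la jv_2,bv_2\ra,\quad j\in J,\ b\in B.
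\end{equation}
Consequently $jv_1=0$ if and only if $jv_2=0$, and $bv_1\in X$ if and
only if $bv_2\in X$. We obtain $B$-linear automorphisms
\[
  \beta:JW\to JW,\ \ jv_1\mapsto jv_2,\qquad
  \alpha:P\to P,\ \ bv_1+X\mapsto bv_2+X,
\]
and $\beta$ lifts the restriction of $\alpha$ to $JW/X$.

By Wedderburn's theorem, $B=B_0\oplus J$ for a semisimple subalgebra
$B_0$. Lifting $\alpha$ on a $B_0$-stable complement of $JW$, we
extend $\beta$ to a $B_0$-linear map $\gamma:W_1\to W_1$ which induces
$\alpha$. As $JX=0$, we have
\[
  \gamma(jbv_1)=jbv_2=j\gamma(bv_1),\quad j\in J,\ b\in B.
\]
Therefore $\gamma$ is $B$-linear.

By \eqref{gram}, the self-adjoint operator $\nu:=\gamma^*\gamma-1$
vanishes on $JW$. Its image then lies in $X\subset JW$, and so
$\nu^2=0$. Thus $g:=\gamma(1-\nu/2)$ belongs to $G_1$, and
$gv_1\equiv v_2$ modulo $X$.
\end{proof}

\section{Two lemmas on commutants}

The first lemma says that averages of a dense subalgebra generate all
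invariants. It is a von Neumann algebra version of Rieffel's
construction of generalized fixed point algebras \cite{Ri90}.

\begin{lem}\label{average}
Let $\alpha$ be a continuous action of a second countable locally
compact group $\Lambda$ on a von Neumann algebra $\CP$. Let $\CD$ be a
$\Lambda$-stable weakly dense $*$-subalgebra of $\CP$. Assume that
\[
  \Av(Q^*Q):=\int_\Lambda\alpha_\gamma(Q^*Q)\,d\gamma
\]
is bounded for every $Q\in\CD$. Then these operators generate the
fixed point algebra $\CP^\Lambda$.
\end{lem}

\begin{proof}
Realize $\CP$ on a Hilbert space $\mathcal K$ on which $\alpha$ is
implemented by a unitary representation $U$, for example in the
standard form. For $Q\in\CD$, define a bounded operator
\[
  I_Q:\mathcal K\to\mathrm L^2(\Lambda,\mathcal K),\qquad
  (I_Q\xi)(\gamma):=QU_\gamma^{-1}\xi.
\]
Then $I_{Q_1}^*I_{Q_2}=\Av(Q_1^*Q_2)$, and the operators $I_Q$ have no
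common kernel.

Let $\CQ$ be the crossed product of $\CP'$ by $\Lambda$. It acts on
$\mathrm L^2(\Lambda,\mathcal K)$, and is generated by the left
translations $\lambda_g$ and the fields
$\pi(C):\gamma\mapsto U_\gamma^{-1}CU_\gamma$, where $g\in\Lambda$ and
$C\in\CP'$. By the commutation theorem for crossed products
\cite[Chapter X, \S1]{Ta03}, $\CQ'$ is generated by $\CP\otimes1$ and
the operators $U_g\otimes r_g$, where $r$ is the right regular
representation. Writing $\Delta$ for the modular function, one has
\begin{gather}
  \lambda_gI_Q=I_QU_g,\qquad \pi(C)I_Q=I_QC,\label{left}\\
  (U_g\otimes r_g)I_Q=\Delta(g)^{1/2}I_{\alpha_g(Q)},\qquad
  (Q_1\otimes1)I_Q=I_{Q_1Q}\quad(Q_1\in\CD).\label{right}
\end{gather}

Let $u$ be a unitary operator on $\mathcal K$ which commutes with all
$\Av(Q^*Q)$. By polarization it commutes with all $I_{Q_1}^*I_{Q_2}$.
Hence $I_Q\xi\mapsto I_Qu\xi$ defines a unitary operator $\tilde u$ of
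the closed span of the ranges of the $I_Q$. Extend $\tilde u$ by zero.
Then $\tilde u\in\CQ$ by \eqref{right}.

Now let $\Theta\in\CP^\Lambda$. By \eqref{left},
$I_{Q_1}\Theta I_{Q_2}^*$ lies in $\CQ'$, and so commutes with
$\tilde u$. This means that
\[
  I_{Q_1}(\Theta u-u\Theta)I_{Q_2}^*=0,\quad Q_1,Q_2\in\CD.
\]
Therefore $\Theta u=u\Theta$, and the bicommutant theorem gives the
lemma.
\end{proof}

We return to the oscillator representation. If $g,h\in\Sp(W)$ commute,
then so do $\omega(g)$ and $\omega(h)$ (cf. \cite[Chapter 2]{MVW87}).
Indeed, $\omega(h)$ is a scalar multiple of the weak integral
\[
  \int_{W/\ker(h-1)}\rho(hw)\rho(w)^{-1}\,dw.
\]
Conjugation by $\omega(g)$ multiplies it by a positive number, which
is $1$ by unitarity.

For a subspace $K$ of $W$, let $\CR(K)$ be the von Neumann algebra
generated by $\rho(K)$. Recall that $\CR(K)'=\CR(K^\perp)$. The symbol
$\vee$ between two von Neumann algebras denotes the one which they
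generate.

In the next lemma, $X$ is any isotropic subspace of $W$, and
$Y=W/X^\perp$. We use the mixed model $\CH=\mathrm L^2(Y,\CH_0)$,
where $\CH_0$ is the Schr\"odinger space of $X^\perp/X$. In this model
$\CR(X)=\mathrm L^\infty(Y)$. If a subgroup $S\subset\Sp(W)$ preserves
$X$ and fixes $y\in Y$, then its cover acts on the fiber at $y$. We
denote by $\CM_y(S)$ the von Neumann algebra which it generates there.

\begin{lem}\label{mackey}
Let $S$ and $T$ be commuting algebraic subgroups of $\Sp(W)$ which
preserve $X$, and assume that $T$ acts trivially on $Y$. Then
\[
  (\mathrm L^\infty(Y)\vee\CM(S))'=\CM(T)
\]
if and only if the following two conditions hold:
\begin{itemize}
\item[(i)] $\mathrm L^\infty(Y)^S\subset\CM(T)$;
\item[(ii)] $\CM_y(S_y)'=\CM_y(T)$ for almost all $y\in Y$, where
$S_y$ is the stabilizer of $y$.
\end{itemize}
\end{lem}

\begin{proof}
The $S$-orbits in $Y$ are locally closed, so $Y\to S\backslash Y$ has
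a Borel section $s$. Disintegrate $\CH$ over $S\backslash Y$, and
apply Mackey's imprimitivity theorem \cite{Ma58} to each orbit. This
gives an isomorphism
\[
  (\mathrm L^\infty(Y)\vee\CM(S))'\cong
  \int^\oplus_{S\backslash Y}\CM_{s(z)}(S_{s(z)})'\,dz.
\]
It carries $\mathrm L^\infty(Y)^S$ to the diagonal algebra, and
carries $\omega(t)$, $t\in T$, to the field of its actions on the
fibers. These together generate $\int^\oplus\CM_{s(z)}(T)\,dz$. The
lemma follows, since the equality in (ii) depends only on the orbit of
$y$.
\end{proof}

\section{Stabilizers in reductive dual pairs}

The involution of $B$ descends to $\bar B:=B/J$. The map
$H\to\oU(\bar B)$ is surjective: if $b\in B$ and $b^*b\in1+J$, then
$b(b^*b)^{-1/2}\in H$. Both $W_2$ and $Y$ are $\bar B$-modules, and
$W_2\oplus Y=W/JW$ is cyclic. For $x\in Y$, put
\[
  K_x:=\{\varphi(x)\mid\varphi\in\Hom_B(Y,W_2)\}\subset W_2.
\]

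\begin{prp}\label{stab}
For almost all $x\in Y$, the equality
\[
  \CM(H_x)'=\CR(K_x)\vee\CM(G_2)
\]
holds in the oscillator representation attached to $W_2$.
\end{prp}

We begin with the known duality theorem.

\begin{lem}\label{howe}
If $S$ and $T$ are the unitary groups of a semisimple $*$-algebra on a
symplectic space and of its commutant, then $\CM(S)'=\CM(T)$.
\end{lem}

\begin{proof}
The archimedean case is \cite[Theorem 6.1]{Ho89}. In the
non-archimedean case, let $\omega^\infty$ be the smooth oscillator
representation. Smooth Howe duality states that for every irreducible
smooth representation $\sigma$ of the cover of $S$,
\[
  \sum_{\pi}\dim\Hom(\omega^\infty,\sigma\otimes\pi)\leq1,
\]
where $\pi$ runs through the irreducible smooth representations of the
cover of $T$, and that the same is true with $S$ and $T$ exchanged
\cite{Wa90,Mi08,LST11,GT16,GS17}.

Both covers are of type I, so $\omega$ is a direct integral of
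multiples of irreducible representations $\sigma\otimes\pi$. As
$\omega^\infty$ has countable dimension, it maps equivariantly, with
dense image, to almost every fiber (see \cite{Be88}). Hence, outside a
null set, the multiplicities are one, and $\sigma$ and $\pi$ determine
each other. This is equivalent to the lemma.
\end{proof}

Next we treat pairs of type II. Let $D$ be a division algebra over
$\rk$, and let $V$, $C$, $E_0$ be right $D$-vector spaces of
dimensions $v$, $r$, $e$. Put $E:=C\oplus E_0$ and
\[
  T:=\{h\in\GL(E)\mid h|_C=1\}.
\]
Denote by $\mathrm P(v,r,e)$ the assertion that
\[
  \big(\CR(\Hom_D(V,C))\vee\CM(\GL(V))\big)'=\CM(T)
\]
for the symplectic space $\Hom_D(V,E)\oplus\Hom_D(E,V)$.

\begin{lem}\label{typeII}
The assertion $\mathrm P(v,r,e)$ is true whenever $e\geq v$.
\end{lem}

\begin{proof}
If $r=0$, this is Lemma \ref{howe}. Otherwise we apply Lemma
\ref{mackey} to the isotropic subspace $\Hom_D(V,C)$, with $S=\GL(V)$.
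The mixed model consists of functions of
\[
  (y,z)\in\Hom_D(C,V)\times\Hom_D(V,E_0).
\]
The algebra $\CM(T)$ is generated by $\GL(E_0)$, which acts on $z$,
and by the bounded functions of $zy$, which come from the unipotent
radical of $T$.

Suppose that $r\geq v$. For almost all $(y,z)$, the map $y$ is
surjective and $z$ is injective. The $\GL(V)$-orbit of $y$ is then
determined by $\ker y=\ker zy$, which gives condition (i). The
stabilizer of $y$ is trivial. The algebra $\CM_y(T)$ contains all
bounded functions of $z$, and $\GL(E_0)$ is transitive on injective
maps. Hence $\CM_y(T)$ consists of all bounded operators, which gives
condition (ii).

Suppose that $r\leq v$, and for the moment allow any $e$. Condition
(i) holds because $\GL(V)$ is transitive on the injective maps $y$.
Condition (ii) says that on $\mathrm L^2(\Hom_D(V,E_0))$, the
commutant of the pointwise stabilizer of $y(C)$ in $\GL(V)$ is
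generated by $\GL(E_0)$ and the functions of $z|_{y(C)}$. This is
$\mathrm P(e,r,v-r)$. Using this observation twice, we find that for
$e\geq v>r$,
\[
  \mathrm P(v-r,r,e-r)\ \Longrightarrow\ \mathrm P(e,r,v-r)\
  \Longrightarrow\ \mathrm P(v,r,e).
\]
We conclude by induction on $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab}]
All the data decompose according to the minimal $*$-stable ideals of
$\bar B$, so we may assume that there is only one such ideal. We use
the following reduction. Suppose that $K_x$ contains a non-degenerate
$G_2$-stable subspace on which $H_x$ acts trivially. Then both sides
of the equality contain, as a tensor factor, the algebra of all
bounded operators on the Schr\"odinger space of this subspace. We may
therefore pass to its orthogonal complement.

Assume first that $\bar B=\End_D(E)$, where $E$ is a hermitian or
skew-hermitian space over a division algebra $D$. Then
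$W_2=E\otimes_DV$ for a space $V$ with a form of the opposite sign,
$G_2=\oU(V)$, and $Y=E^a$ with $a\leq\dim E$. Let $E_x$ be the span of
the components of $x$. Then $K_x=E_x\otimes_DV$, and $H_x$ acts
through the full pointwise stabilizer of $E_x$. For almost all $x$,
the space $E_x$ is non-degenerate, unless $E$ is a symplectic space
over a field and $a$ is odd. If it is non-degenerate, the reduction
and Lemma \ref{howe} give the result.

In the remaining case, the radical of $E_x$ is a line for almost all
$x$, and the reduction allows us to assume that $E_x$ is this line.
Write $E_0:=E_x^\perp/E_x$. Apply Lemma \ref{mackey} to the isotropic
subspace $K_x$, with $S=\oO(V)$ and with $T$ the image of $H_x$. The
base of the mixed model is $V$, and its fiber is the Schr\"odinger
space of $E_0\otimes V$. The transvections along $E_x$ generate the
bounded functions of $(y,y)$, $y\in V$, and Witt's theorem gives
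condition (i). If $(y,y)\neq0$, then
\[
  E_0\otimes V=(E_0\otimes y)\oplus(E_0\otimes y^\perp),
  \qquad S_y=\oO(y^\perp),
\]
and $\CM_y(T)$ is generated by $\CR(E_0\otimes y)$ and
$\CM(\Sp(E_0))$. Condition (ii) thus follows from Lemma \ref{howe} for
the pair $(\oO(y^\perp),\Sp(E_0))$.

Finally assume that $\bar B=\End_D(E)\times\End_D(E)^{\mathrm{op}}$,
with the involution exchanging the factors. Then
\[
  W_2=\Hom_D(V,E)\oplus\Hom_D(E,V),\qquad
  Y=E^a\oplus\Hom_D(E,D)^b.
\]
After exchanging the factors if necessary, $a\geq b$. Cyclicity gives
$a+\dim V\leq\dim E$. Let $E_x\subset E$ be the span of the first $a$
components of $x$, and let $E^x\subset E$ be the common kernel of the
other $b$ components. Then
\[
  K_x=\Hom_D(V,E_x)\oplus\Hom_D(E/E^x,V),
\]
and $H_x$ acts through the group of all $h\in\GL(E)$ which are trivial
on $E_x$ and on $E/E^x$. For almost all $x$, one has $\dim E_x=a$ and
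$E_x+E^x=E$. Put $C:=E_x\cap E^x$ and write $E_x=C\oplus E_1$, so that
$E=E_1\oplus E^x$. The reduction removes the summand
$\Hom_D(V,E_1)\oplus\Hom_D(E_1,V)$. What is left is the assertion
$\mathrm P(\dim V,\,a-b,\,\dim E-a)$, which holds by Lemma
\ref{typeII}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Following Howe, we describe invariant operators by their Weyl symbols
(see \cite{Ho88}, and \cite{GH21} for the case of finite fields). A
tempered generalized function $f$ on a symplectic space defines an
operator $\Op(f)$ from Schwartz vectors to generalized vectors, in
such a way that $\Op(\psi(\la v,\cdot\ra))=\rho(v)$. One has
$\omega(g)\Op(f)\omega(g)^{-1}=\Op(f\circ g^{-1})$. For each Schwartz
vector $\xi$ there is a Schwartz function $\Phi_\xi$, its Wigner
function, such that
\begin{equation}\label{wigner}
  (\Op(f)\xi,\xi)=\int f(w)\Phi_\xi(w)\,dw.
\end{equation}

Suppose that $b^*=-b$ and that $1-b$ is invertible. Put
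$f_b(w):=\psi(\la bw,w\ra)$ and $c(b):=(1+b)(1-b)^{-1}$. The standard
formula for the Cayley transform reads
\begin{equation}\label{cayley}
  \Op(f_b)=\kappa(b)\,\omega(c(b)),\qquad
  |\kappa(b)|=|\det(1-b)|^{-1/2}.
\end{equation}
Indeed, a comparison of symbols gives
$\Op(f_b)\rho(v)=\rho(c(b)v)\Op(f_b)$, and a Gaussian integral gives
$|\kappa(b)|$. We only need nilpotent $b$, in which case $\Op(f_b)$ is
unitary.

Resume the notation of Section 2. Write $\CH=\CH_1\otimes\CH_2$
according to $W=W_1\oplus W_2$. The group $N:=H\cap(1+J)=c(\n)$ acts
trivially on $W_2$ and on $Y$.

\begin{lem}\label{radical}
On $\CH_1$, one has $(\mathrm L^\infty(Y)\vee\CM(G_1))'=\CM(N)$.
\end{lem}

\begin{proof}
Put $\CP:=\mathrm L^\infty(Y)'=\CR(JW)$. Since $JW$ is dual to $P$,
the conjugation action of $G_1$ on $\CP$ factors through $\Gamma$. The
left hand side of the lemma is $\CP^\Gamma$, and it contains $\CM(N)$.

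The operators $\Op(f)$, with $f$ a Schwartz function on $P$, are the
integrals of $\rho$ against Schwartz measures on $JW$. They form a
weakly dense $*$-subalgebra of $\CP$. A function
$m\in\mathrm C_c^\infty(Y)$ is central in $\CP$, and
$m\Op(f)=\Op(mf)$. Hence the functions $f$ as in Proposition
\ref{push} give a $\Gamma$-stable $*$-subalgebra $\CD$. It is still
weakly dense, because the complement of $Y^\circ$ is a null set.

Let $Q\in\CD$, write $Q^*Q=\Op(f)$, and let $F$ be given by
Proposition \ref{push}. The function $|f|$ is dominated by another
function to which that proposition applies. Thus
$\int_\Gamma|f(\gamma^{-1}p)|\,d\gamma$ is bounded on $P^\circ$. By
\eqref{wigner}, Fubini's theorem and Fourier inversion on $\n$,
\begin{align*}
  \int_\Gamma(\Op(f\circ\gamma^{-1})\xi,\xi)\,d\gamma
  &=\int_{W_1}F(\mu(w+X))\,\Phi_\xi(w)\,dw\\
  &=\int_\n\widehat F(b)\,(\Op(f_b)\xi,\xi)\,db
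\end{align*}
for every Schwartz vector $\xi$. By \eqref{cayley}, the operators
$\Op(f_b)$ are unitary elements of $\CM(N)$. As $\widehat F$ is
integrable, $\Av(Q^*Q)$ is bounded and belongs to $\CM(N)$. Lemma
\ref{average} now shows that $\CP^\Gamma\subset\CM(N)$.
\end{proof}

Both $G$ and $H$ preserve $X$, and so act on $Y$. Let $G_0$ be the
kernel of the action of $G$.

\begin{lem}\label{kernel}
On $\CH$, one has $(\mathrm L^\infty(Y)\vee\CM(H))'=\CM(G_0)$.
\end{lem}

\begin{proof}
We verify the conditions of Lemma \ref{mackey} for $S=H$ and $T=G_0$.

View $\Hom_B(Y,X)$ as a $*$-stable subspace of $A$ with square zero.
If $a$ is a skew-adjoint element of it, then $c(a)\in G_0$. By
\eqref{cayley}, $\omega(c(a))$ is a scalar multiple of the function
$x\mapsto\psi(\la ax,x\ra)$ on $Y$. Since $X$ is dual to $Y$, the
functions $\la ax,x\ra$ are the restrictions to the diagonal of all
bilinear forms on $Y$ which are compatible with the involution of
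$\bar B$. In the coordinates used in the proof of Proposition
\ref{stab}, they determine the Gram matrix of $x\in E^a$, or the
matrix of pairings between the vectors and the covectors of
$x\in E^a\oplus\Hom_D(E,D)^b$. When $x\in Y^\circ$, the vectors are
linearly independent, and so are the covectors. By Witt's theorem and
its analog for $\GL(E)$, these matrices separate the
$\oU(\bar B)$-orbits in $Y^\circ$, which are the $H$-orbits. This
proves condition (i).

The fiber of $\CH$ at $x$ is $\CH_{1,x}\otimes\CH_2$, where
$\CH_{1,x}$ is the fiber of $\CH_1$. The stabilizer in $G_1$ of a
generator $x$ is $G_1\cap G_0$. Let $\CQ_x$ be the von Neumann algebra
which this group generates on $\CH_{1,x}$. By Lemmas \ref{radical} and
\ref{mackey}, $N$ generates $\CQ_x'$ for almost all $x$. An element of
$H_x$ acts on the fiber as a tensor product whose first factor lies in
$\CQ_x'$. As $N\subset H_x$, it follows that $\CM_x(H_x)$ is the
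tensor product of $\CQ_x'$ with the algebra generated by $H_x$ on
$\CH_2$. Proposition \ref{stab} then gives
\begin{equation}\label{fibercomm}
  \CM_x(H_x)'=\CQ_x\,\bar\otimes\,\big(\CR(K_x)\vee\CM(G_2)\big).
\end{equation}

The groups $G_1\cap G_0$ and $G_2$ are contained in $G_0$. Let
$\varphi\in\Hom_B(Y,W_2)$, viewed as an element of $A$, and put
$a:=\varphi-\varphi^*$. Then $aW\subset Z$, $aZ\subset X$ and $aX=0$.
Thus $a$ is nilpotent and $c(a)\in G_0$. If $w\in W$ has image $x$ in
$Y$ and component $w_2$ in $W_2$, then
\[
  \la aw,w\ra=2\la\varphi(x),w_2\ra.
\]
By \eqref{cayley}, $c(a)$ acts on the fiber at $x$ as a scalar
multiple of $1\otimes\rho(2\varphi(x))$. Hence the right hand side of
\eqref{fibercomm} is contained in $\CM_x(G_0)$. The opposite inclusion
holds because $G_0$ commutes with $H$, and condition (ii) is proved.
\end{proof}

It remains to pass from $G_0$ to $G$. By Lemma \ref{kernel},
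\[
  \CP:=\CM(G_0)'=\mathrm L^\infty(Y)\vee\CM(H).
\]
The group $\Lambda:=G/G_0$ acts on $\CP$ by conjugation, and
$\CP^\Lambda=\CM(G)'$. Let $\CD$ be the linear span of the operators
$m\,\omega(h)$, where $h\in H$ and $m$ is a bounded Borel function
with compact support in $Y^\circ$. Since $Y^\circ$ is stable under $G$
and $H$, this is a $\Lambda$-stable weakly dense $*$-subalgebra of
$\CP$.

The group $\Lambda$ is a closed subgroup of $\Aut_B(Y)$. It acts
properly on $Y^\circ$, because an automorphism $\gamma$ depends
continuously on the pair of generators $(x,\gamma x)$. Consequently
\[
  m^\natural(x):=\int_\Lambda m(\gamma^{-1}x)\,d\gamma
\]
is a bounded $G$-invariant function on $Y^\circ$, and the same is true
with $|m|$ in place of $m$. By Lemma \ref{radical},
$m^\natural\in\CM(N)$. Therefore the weak integral
\[
  \Av(m\,\omega(h))=m^\natural\,\omega(h)
\]
converges and belongs to $\CM(H)$. Lemma \ref{average} yields
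$\CM(G)'\subset\CM(H)$. The opposite inclusion holds since $G$ and $H$
commute, and Theorem \ref{thmA} is established.

\section{Proof of Theorem \ref{thmB}}

Put $M:=L^m=\Hom_R(R^m,L)$ and $W:=M\oplus M^\vee$. Let $B$ be the
image of $\mathrm M_m(R)\times\mathrm M_m(R)^{\mathrm{op}}$ in
$\End_\rk(W)$. Then $H$ is the image of $\GL_m(R)$, and
$G=\Aut_R(L)$. Up to scalars, $\omega$ restricts to their natural
unitary actions on $\mathrm L^2(M)$. The $B$-module $W$ is cyclic
exactly when both $L$ and $L^\vee$ are generated by $m$ elements. Thus
the ``if'' part of (i) is a case of Theorem \ref{thmA}.

Suppose that $L^\vee$ is not generated by $m$ elements. Attach to each
element of $M^\vee=(L^\vee)^m$ the submodule generated by its
components. This map is $H$-invariant. Its values are proper
submodules, so each of them is taken on a null set. Hence there is an
$H$-invariant bounded Borel function on $M^\vee$ which is not
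essentially constant. The corresponding Fourier multiplier $Q$ on
$\mathrm L^2(M)$ is not a scalar, and it commutes with $H$ and with
all translations.

Assume that $\CM(H)'=\CM(G)$. Then $Q\in\CM(G)$, so $Q$ commutes with
the multiplication by every bounded Borel function of $\ker x$,
$x\in M$. It also commutes with the translates of these functions.
They generate a translation invariant von Neumann subalgebra of
$\mathrm L^\infty(M)$, which is of the form $\mathrm L^\infty(M/M_0)$
for a closed subgroup $M_0$.

Let $u\in M_0$. Then $\ker(x+u)=\ker x$ for almost all $x$. By
continuity, $u$ vanishes on the kernel of every surjection
$x:R^m\to L$. As $L$ is generated by $m-1$ elements, each standard
basis vector of $R^m$ lies in such a kernel, and so $u=0$. Therefore
$Q$ commutes with $\mathrm L^\infty(M)$ as well as with the
translations, and must be a scalar. This contradiction proves (i).

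For (ii), take $L=R^n$. If $R$ is a Frobenius algebra, then
$L^\vee\cong R^n$, and $W$ is cyclic for $n\leq m$. The case $n\geq m$
is obtained by passing to $R^{\mathrm{op}}$, which is also a Frobenius
algebra. Conversely, assume that the duality holds for $m=n+1$ and all
$n$. By (i), $(R^\vee)^n$ is a quotient of $R^{n+1}$. If a simple
right module occurs $d_1$ times in the largest semisimple quotient of
$R^\vee$, and $d_2$ times in that of $R$, then $nd_1\leq(n+1)d_2$ for
all $n$. Thus $d_1\leq d_2$, and $R^\vee$ is cyclic by Nakayama's
lemma. Comparing dimensions, we get $R^\vee\cong R$, which means that
$R$ is a Frobenius algebra.

\end{document}
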